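\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}_+(2,\mathbb{R})}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aff}{\mathrm{Aff}_+}
\newcommand{\Ends}{\mathrm{Ends}}

\title{The surfaces that carry all Veech groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every countable subgroup of $\GL$ without contracting elements is the Veech group of a tame translation structure on a given infinite type surface if and only if that surface is self-similar. On any other infinite type surface, every countable Veech group is discrete, virtually $\Z$ or virtually $\Z^2$, whether or not the structure is tame. This settles a question of Ram\'irez Maluendas and Valdez for all topological types and disproves their conjecture. We also realise $\SL(2,\Z)$ as a Veech group on Jacob's ladder.
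\end{abstract}

\maketitle

\section*{Introduction}

A \emph{translation surface} $S$ is a surface with an atlas whose changes of charts are translations, defined away from a discrete set of cone points. Its orientation-preserving affine homeomorphisms form a group $\Aff(S)$, and taking derivatives gives a homomorphism
\[
D:\Aff(S)\longrightarrow\GL .
\]
The image $\Gamma(S)$ is the \emph{Veech group} of $S$. It is discrete when $S$ is compact \cite{Vee}. Many more groups appear when $S$ has \emph{infinite type}, that is, when $\pi_1(S)$ is not finitely generated. Call $S$ \emph{tame} if the only singularities of its metric completion are cone points of finite or infinite angle, and call a matrix \emph{contracting} if its operator norm is less than $1$. Put
\[
P:=\left\{\begin{pmatrix}1&t\\0&s\end{pmatrix}: t\in\R,\ s>0\right\},\qquad P':=P\cup(-P).
\]

\begin{theorem}[\cite{PSV}]\label{T:PSV}
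The Veech group of a tame translation surface is (1) countable without contracting elements, (2) conjugate to $P$, (3) conjugate to $P'$, or (4) equal to $\GL$. Every group of type (1), (2) or (3) occurs on the one-ended surface of infinite genus.
\end{theorem}

Type (4) does not occur in infinite type. Ram\'irez Maluendas and Valdez asked whether the topology imposes any further restriction.

\begin{question}[\cite{RV}; see also {\cite[Question 3.2.10]{DHV}}]\label{Q}
Let $\Sigma$ be an infinite type surface. Is every group of type (1), (2) or (3) the Veech group of a tame translation surface homeomorphic to $\Sigma$?
\end{question}

They gave a positive answer when $\Sigma$ has no planar ends and its space of ends is a Cantor set, an ordinal $\omega^k+1$, or a Cantor set together with a sequence converging to one of its points. They conjectured that the answer is always positive.

All these surfaces are \emph{self-similar} in the sense of \cite{MR,MT}: the genus is $0$ or $\infty$, and in every finite clopen partition of the space of ends some part contains a clopen copy of the whole space. The strongest earlier result is due to Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen.

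\begin{theorem}[\cite{ARSVW}]\label{T:ARSVW}
On a self-similar surface of infinite genus, every countable subgroup of $\GL$ is realised as the Veech group of a (not necessarily tame) translation structure. The group $P$ is realised on every infinite type surface.
\end{theorem}

These authors offer their results as evidence for the conjecture that topology never restricts the countable Veech groups. Our main result answers Question \ref{Q} for every $\Sigma$ and shows that both conjectures are false.

\begin{theorem}\label{T:main}
For an infinite type surface $\Sigma$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ is self-similar.
\item[(b)] Every group of type (1), (2) or (3) is the Veech group of a tame translation surface homeomorphic to $\Sigma$.
\item[(c)] Every countable subgroup of $\GL$ is the Veech group of a translation surface homeomorphic to $\Sigma$.
\item[(d)] $\SL(2,\mathbb{Q})$ is the Veech group of a translation surface homeomorphic to $\Sigma$.
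\end{enumerate}
\end{theorem}

The positive half consists of the next two theorems. Compared with Theorem \ref{T:ARSVW}, they add the planar surfaces, the group $P'$, and completeness of the flat metric, which is stronger than tameness.

\begin{theorem}\label{T:P}
On a self-similar surface of infinite type, $P$ and $P'$ are Veech groups of complete translation structures.
\end{theorem}

\begin{theorem}\label{T:real}
Let $\Sigma$ be a self-similar surface of infinite type and let $\rho:G\to\GL$ be a homomorphism from a countable group. If $\Sigma$ is planar, assume that $G$ is free. Then there is a translation surface $S$ homeomorphic to $\Sigma$ and an isomorphism $\Aff(S)\cong G$ under which $D=\rho$. If $\rho(G)$ has no contracting elements, then $S$ is complete.
\end{theorem}

For the negative half, call $\Sigma$ \emph{translatable} \cite{Sch} if it is a bi-infinite chain of copies of a surface with two boundary circles. The basic example is \emph{Jacob's ladder}, which has two ends, both non-planar.

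\begin{theorem}\label{T:obs}
Let $\Sigma$ be an infinite type surface that is not self-similar. Let $S$ be a translation surface homeomorphic to $\Sigma$, tame or not, with $\Gamma(S)$ countable.
\begin{enumerate}
\item If $\Sigma$ is not translatable, then $\Gamma(S)$ is discrete.
\item If $\Sigma$ is translatable, then $\Gamma(S)$ is discrete, virtually $\Z$ or virtually $\Z^2$.
\end{enumerate}
This is sharp. Every $\Sigma$ as in (2) has a complete translation structure whose Veech group is non-discrete and virtually $\Z$. Jacob's ladder has one whose Veech group is non-discrete and virtually $\Z^2$.
\end{theorem}

In particular, the answer to Question \ref{Q} is negative for the surfaces with $n\geq2$ ends, all non-planar, which were singled out in \cite{RV}.

The same three classes of surfaces govern isometry groups \cite{APV,ARSVW}, and we borrow from there the idea of playing a compact set or a separating curve against a proper action. The difficulty is that $\Aff(S)$ need not act properly. We use instead that affine maps with derivative in a fixed compact set do.

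Large discrete groups can still occur on surfaces that are not self-similar. The following answers a question raised in \cite{ARSVW} and \cite{DHV}.

\begin{theorem}\label{T:ladder}
There is a complete translation surface homeomorphic to Jacob's ladder whose Veech group is $\SL(2,\Z)$.
\end{theorem}

\begin{remark}
We do not determine which \emph{discrete} groups occur on a surface that is not self-similar. For instance, we do not know whether a cocompact Fuchsian group can occur.
\end{remark}

\textbf{Reader's guide.} Section \ref{S:prelim} contains the facts about ends and gluings that we need. Theorem \ref{T:P} is proved in \S\ref{S:P}. In \S\ref{S:main} we prove Theorem \ref{T:real} with a variant of the puzzles of \cite{RV}. We then introduce chains of curves and prove Theorems \ref{T:obs}, \ref{T:main} and \ref{T:ladder}.

\section{Preliminaries}\label{S:prelim}

\subsection{Topological classification of surfaces}
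Surfaces are connected and oriented, and have no boundary unless we say otherwise. A surface $\Sigma$ is determined by its genus and the pair $E_\infty\subset E$, where $E=\Ends(\Sigma)$ and $E_\infty$ is the closed set of non-planar ends \cite{Ric}. Homeomorphisms between sets of ends, and hence \emph{copies} of such sets, are required to match non-planar ends with non-planar ends.

\begin{remark}\label{R:sum}
Let $M$ be a one-ended surface. Form its connected sum with surfaces $Z_i$ along a locally finite family of disjoint discs in $M$. The space of ends of the result is the one-point compactification of $\bigsqcup_i\Ends(Z_i)$, the new point being isolated if this union is compact. The new end is non-planar exactly when $M$ has infinite genus or infinitely many $Z_i$ have positive genus. To see this, exhaust $M$ by compact subsurfaces with connected complement whose boundaries avoid the discs.
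\end{remark}

\subsection{Self-similarity}
The next two lemmas are versions of results in \cite{MR} and \cite{APV}. We include proofs since we need them for arbitrary pairs $E_\infty\subset E$.

\begin{lemma}\label{L:star}
A non-compact surface of genus $0$ or $\infty$ is self-similar if and only if it has an end $x$ with the following property.
\begin{itemize}
\item[$(*)$] For every clopen $C\subset E$ with $x\notin C$ and every neighbourhood $U$ of $x$, the set $U\setminus\{x\}$ contains a compact open copy of $C$.
\end{itemize}
In that case $E\setminus\{x\}\cong I\times(E\setminus\{x\})$ for every non-empty countable discrete set $I$, and $x\in E_\infty$ if the genus is infinite.
\end{lemma}

\begin{proof}
Assume self-similarity. Using partitions of small mesh and compactness, we find $x$ such that every neighbourhood $U$ of $x$ contains a clopen copy $\iota(E)$ of $E$. If $x\notin\iota(C)$, we are done. Otherwise $\iota(x)\neq x$. Then $\iota(V)\subset U\setminus\{x\}$ for a small neighbourhood $V$ of $x$, and $\iota(V)$ contains a clopen copy of $E$. Thus $(*)$ holds.

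Assume $(*)$ and put $X=E\setminus\{x\}$. Let $Y$ be either $I\times X$ or $U\setminus\{x\}$, where $U$ is a clopen neighbourhood of $x$. Each compact open subset of either of the spaces $X,Y$ has a compact open copy in the other one that avoids any given compact set. Both spaces are countable unions of compact open sets, so a back-and-forth construction gives $X\cong Y$. The second choice of $Y$ gives $U\cong E$, which implies self-similarity. Finally, if $E_\infty$ contains a point other than $x$, then it accumulates at $x$ by $(*)$.
\end{proof}

A compact set $K\subset\Sigma$ is \emph{non-displaceable} if $f(K)\cap K\neq\emptyset$ for every homeomorphism $f$ of $\Sigma$.

\begin{lemma}\label{L:tri}
A non-compact surface $\Sigma$ that is not self-similar has a non-displaceable compact set, or a set of two ends that is invariant under all homeomorphisms.
\end{lemma}

\begin{proof}
Suppose it has neither. The genus is then $0$ or $\infty$, since otherwise a compact subsurface of full genus would be non-displaceable.

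Call $(x,y)\in E^2$ a \emph{dipole} if, for all neighbourhoods $U$ of $x$ and $V$ of $y$, some homeomorphism of $\Sigma$ sends $E\setminus V$ into $U$. The set of dipoles is closed, symmetric, and invariant under homeomorphisms acting on either coordinate.

It is also non-empty. Exhaust $\Sigma$ by connected compact subsurfaces $K_n$ with no relatively compact complementary component, and let $f_n$ displace $K_n$. Let $U_n$ and $V_n$ be the components of $\Sigma\setminus K_n$ containing $f_n(K_n)$ and $f_n^{-1}(K_n)$. The connected set $f_n(\Sigma\setminus V_n)$ misses $K_n$ and contains $f_n(K_n)$, so it lies in $U_n$. Along a subsequence the sets of ends of $U_n$ and $V_n$ converge to points $x$ and $y$, and $(x,y)$ is a dipole.

If $x\neq y$, then $\{x,y\}$ is not invariant. Up to exchanging $x$ and $y$, the orbit of $x$ therefore contains a point other than $x$. This point can be moved arbitrarily close to $y$, so $y$ is in the closure of the orbit of $x$. Hence in all cases $(y,y)$ is a dipole.

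We check $(*)$ at $y$, for $U$ open. If all homeomorphisms fix $y$, it is immediate. Otherwise the orbit of $y$ has at least two further points, and one homeomorphism sends both into $U$. So $U$ contains a point $y'\neq y$ of this orbit. Since $(y',y)$ is a dipole, $C$ can be sent into $U\setminus\{y\}$. By Lemma \ref{L:star}, $\Sigma$ is self-similar, a contradiction.
\end{proof}

\subsection{Translation surfaces and the Veech group}
As in \cite{RV,ARSVW}, cone points of finite angle count as points of $S$. We give $S$ its flat length metric. If this metric is complete, then $S$ is tame. For $g\in\GL$, the surface $g\cdot S$ is obtained by composing the charts with $g$, and its Veech group is $g\Gamma(S)g^{-1}$. The holonomy vectors of saddle connections form a countable $\Gamma(S)$-invariant set, so $\Gamma(S)$ is countable whenever they span $\R^2$.

We shall use the following classical fact (see \cite[\S2]{APV}): the conformal automorphism group of a Riemann surface with non-abelian fundamental group is countable and acts properly discontinuously. Applying it to $g\cdot S$ gives:
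\begin{itemize}
\item[(C)] If $S$ has infinite type, a subgroup of $\Aff(S)$ whose derivatives lie in a conjugate of the similarity group $\R_+\mathrm{SO}(2)$ is countable and acts properly discontinuously.
\end{itemize}
The next proof follows the classical argument of van Dantzig and van der Waerden for isometries.

\begin{lemma}\label{L:proper}
Let $S$ have infinite type and countable Veech group. For all compact sets $K\subset S$ and $\Omega\subset\GL$, the set
\[
\mathcal A=\{f\in\Aff(S): Df\in\Omega,\ f(K)\cap K\neq\emptyset\}
\]
is finite.
\end{lemma}

\begin{proof}
We first show that $\mathcal A$ is compact in the compact-open topology. Its elements are $L$-bi-Lipschitz for some $L\geq1$. Let $r(z)$ be the supremum of the $s\leq1$ for which the closed $s$-ball about $z$ is compact. The function $r$ is positive and continuous, and $r(f(z))\geq r(z)/L$ for $f\in\mathcal A$.

Take $f_n\in\mathcal A$ and $z_n\in K$ with $f_n(z_n)\in K$. Pass to a subsequence along which $z_n$ and $f_n(z_n)$ converge. Let $W$ be the set of $z$ for which $\{f_n(z)\}$ is relatively compact. It contains $\lim z_n$.

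Let $z\in W$ and $d(z,w)<r(z)/(2L^2)$. If $f_n(z)\to z'$ along a subsequence, then $r(z')\geq r(z)/L$, so $f_n(w)$ eventually lies in a compact ball about $z'$. Hence $w\in W$. It follows that $W$ is open and closed, so $W=S$.

The same applies to $f_n^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence of $f_n$ converges to a homeomorphism. The limit preserves the set of cone points, is affine, and lies in $\mathcal A$.

Thus $\Aff(S)$ is a locally compact Hausdorff group. It is countable, because $\ker D$ is countable by (C). By Baire's theorem it is discrete, and so the compact set $\mathcal A$ is finite.
\end{proof}

\subsection{Auxiliary constructions}
A \emph{mark} is a compact segment or a closed ray in a plane. Take countably many planes, each with a locally finite family of disjoint marks. To \emph{glue} two marks that differ by a translation, we cut along both and identify the left bank of each with the right bank of the other. The endpoints become cone points of angle $4\pi$.

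Gluing segments in two different surfaces produces their connected sum. Gluing two segments in the same plane produces a handle. We may also glue $k$ planes cyclically along a ray. This gives a topological plane with a cone point of angle $2k\pi$. The image of a glued mark is called a \emph{seam}.

\begin{lemma}\label{L:complete}
Let $\gamma:[0,1)\to S$ be a path of finite length in a surface built in this way. Suppose there is $\delta>0$ such that $\gamma$ is contained in a union of planes in each of which distinct marks are at least $\delta$ apart. Then $\gamma$ converges in $S$.
\end{lemma}

\begin{proof}
Passing from one seam to another takes length at least $\delta$. So a tail of $\gamma$ meets at most one seam and lies in finitely many planes. It is bounded in each of them, because the distance to an endpoint of the mark does not jump across the seam. Hence the tail lies in a compact subset of $S$.
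\end{proof}

The following is a form of the constructions with prescribed ends in \cite{RV} and \cite{ARSVW}.

\begin{construction}\label{C:Z}
Let $\Sigma$ be non-compact and let $x\in E$. Choose successively finer finite clopen partitions $\mathcal P_0=\{E\},\mathcal P_1,\dots$ of $E$ with mesh tending to $0$. Choose points $x_C\in C$ in their parts so that $x_E=x$, and $x_{C'}=x_C$ whenever $x_C\in C'\subset C$. Take one plane for each chosen point, and call the plane of $x$ the \emph{root}. In round $n\geq1$ do the following.
\begin{itemize}
\item Whenever $C'\in\mathcal P_n$ lies in $C\in\mathcal P_{n-1}$ and $x_{C'}\neq x_C$, glue a mark in the plane of $x_C$ to a mark in the plane of $x_{C'}$.
\item Whenever $C\in\mathcal P_n$ meets $E_\infty$, make a handle in the plane of $x_C$.
\end{itemize}
If $\Sigma$ has finite genus, make that many handles in the root in round $1$. All marks have the form $[2k-1,2k]\times\{0\}$ with $k\geq1$. Each gluing uses new values of $k$, and a handle uses two consecutive values. The marks of round $n$ lie in an annulus $r_{n-1}<|z|<r_n$, where $0=r_0<r_1<\cdots\to\infty$. Call the resulting surface $Z=Z(\Sigma,x)$.
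\end{construction}

\begin{lemma}\label{L:Z}
The surface $Z$ is complete and homeomorphic to $\Sigma$. It is the connected sum of the root with a locally finite family of surfaces $Z_i$ satisfying $\bigsqcup_i\Ends(Z_i)\cong E\setminus\{x\}$. Infinitely many $Z_i$ have positive genus if and only if $x\in E_\infty$.
\end{lemma}

\begin{proof}
Completeness follows from Lemma \ref{L:complete}. Let $K_n$ be the union of the closed discs $|z|\leq r_n$ in the planes of the $x_C$ with $C\in\mathcal P_n$. These compact sets exhaust $Z$.

The set $Z\setminus K_n$ has one component for each $C\in\mathcal P_n$. It consists of the outside of the disc in the plane of $x_C$ and the planes of all other chosen points of $C$. It has positive genus exactly when $C$ meets $E_\infty$. Hence $Z$ has the same genus and the same pair of end spaces as $\Sigma$, and $x$ is the end of the root. The rest follows from Remark \ref{R:sum}.
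\end{proof}

\section{Proof of Theorem \ref{T:P}}\label{S:P}

We follow the method of \cite{PSV,RV} and place all marks on the horizontal axis. Let $x$ satisfy $(*)$ and let $Z=Z(\Sigma,x)$.

Obtain $S$ from $Z$ by gluing the root and two new planes cyclically along $(-\infty,0]\times\{0\}$. Obtain $S'$ from $Z$ by performing Construction \ref{C:Z} a second time on the same root, with everything rotated by $-\Id$. Both surfaces are complete by Lemma \ref{L:complete}. Both are homeomorphic to $\Sigma$, by Remark \ref{R:sum} and Lemmas \ref{L:star} and \ref{L:Z}.

The group $P$ fixes the horizontal axis pointwise and preserves its two sides, so it acts affinely on $S$ and $S'$. By symmetry $-\Id$ acts on $S'$. On both surfaces the vertical coordinate is globally defined and vanishes at the cone points. Thus all saddle connections are horizontal, and their lengths are integers. Looking at the shortest ones, we see that both Veech groups lie in $\{g:ge_1=\pm e_1\}=P'$. So $\Gamma(S')=P'$.

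The surface $S$ has a unique cone point of angle $6\pi$, and a unique saddle connection leaves it. Hence $\Gamma(S)$ fixes $e_1$, and $\Gamma(S)=P$. \qed

\begin{remark}
Unlike $P$, the group $P'$ is not realised on every infinite type surface. For $k=1,2,3$, identify a point of a Cantor set with the top point of $\omega^k+1$. Let $\Sigma$ be the planar surface whose space of ends is the disjoint union of these three spaces. Every homeomorphism fixes the three identified points, so a pair of pants separating them is non-displaceable. By (C), an affine map with derivative $-\Id$ would have finite order. It would extend to a non-trivial orientation-preserving periodic homeomorphism of the sphere with three fixed points. This is impossible, since by Ker\'ekj\'art\'o's theorem such a map is conjugate to a rotation.
\end{remark}

\section{Proof of main results}\label{S:main}

\subsection{Puzzles}
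As in \cite{PSV,RV}, we glue affine copies of one piece along a Cayley graph. Buffers give completeness, and a decoration excludes unwanted symmetries. The new features are that planar pieces are glued along rays, which creates no genus, and that the buffers are adapted to this.

Let $\Sigma$, $G$ and $\rho$ be as in Theorem \ref{T:real}, and let $x$ satisfy $(*)$. Let $H$ generate $G$, freely if $\Sigma$ is planar. Put
\[
\Theta=[0,\infty)\ \text{ if $\Sigma$ is planar},\qquad \Theta=\bigcup_{k\geq0}[2k,2k+1]\ \text{ otherwise}.
\]
The \emph{connector} with origin $o$ and vector $v$ is the set $o+\Theta v$. It is one ray or an infinite family of segments. Two connectors with the same vector are glued by gluing corresponding marks.

\begin{construction}[Buffer]
For $|v|\geq1$, the buffer $B(v)$ consists of four planes $\Pi_1,\dots,\Pi_4$. Each carries a first and a second connector, and their vectors are, in order,
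\[
(e_1,-e_1),\qquad(-e_1,e_2),\qquad(e_2,-e_2),\qquad(-e_2,v).
\]
In $\Pi_1$ the two origins are $e_1$ and $0$. In $\Pi_3$ they are $e_2$ and $0$. In $\Pi_2$ and $\Pi_4$ the connectors are placed at distance at least $1$. For $i\leq3$, glue the second connector of $\Pi_i$ to the first of $\Pi_{i+1}$. The first connector of $\Pi_1$ is the \emph{entrance}, and the second connector of $\Pi_4$ is the \emph{port}.
\end{construction}

\begin{lemma}\label{L:buffer}
For $g\in\GL$, a path in $g\cdot B(v)$ between the entrance and the port has length at least $\|g\|$.
\end{lemma}

\begin{proof}
The path contains a subpath joining the two connectors of $\Pi_1$ inside $\Pi_1$. Its displacement is $t\,ge_1$ with $|t|\geq1$. In $\Pi_3$ we likewise find a displacement $t'ge_2$ with $|t'|\geq1$. Finally, $|ge_1|+|ge_2|\geq\|g\|$.
\end{proof}

\begin{construction}[Elementary piece and assembled surface]
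For each $h\in H$ choose $v_h$ with $|v_h|\geq1$ and $|\rho(h)v_h|\geq1$. Take buffers $B(\rho(h)v_h)$ and $B(v_h)$, and call their ports $a_h$ and $b_h$. Glue the entrances of all these buffers to connectors in the root of $Z(\Sigma,x)$ with vector $e_1$ and distinct origins $(0,j)$, where $j\in\{1,2,\dots\}$.

Next, draw three rays in the root:
\begin{itemize}
\item one going left from $p=(0,-2)$,
\item one going right from $q=(1,-2)$,
\item one going down from $q'=(0,-3)$.
\end{itemize}
Along them glue in cyclically $2$, $3$ and $4$ new planes, respectively. Then $p$, $q$ and $q'$ have angles $6\pi$, $8\pi$ and $10\pi$. The result is the \emph{elementary piece} $S_1$. In each of its planes, distinct marks are at least $1$ apart.

For $g\in G$ put $S_g=\rho(g)\cdot S_1$. The port $a_h$ of $S_g$ and the port $b_h$ of $S_{gh}$ both have vector $\rho(gh)v_h$. Gluing them for all $g\in G$ and $h\in H$ gives the connected \emph{assembled surface} $S$.
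\end{construction}

\subsection{Proof of Theorem \ref{T:real}}

\emph{The affine group.} For $g\in G$, the tautological maps $S_{g'}\to S_{gg'}$ respect the gluings and have derivative $\rho(g)$. This embeds $G$ in $\Aff(S)$.

Consider a straight trajectory leaving $p\in S_1$. If it starts along the ray of $p$ or in one of the two planes attached there, it meets no cone point. If it starts in the root and does not go upwards, it can only meet $q$ or $q'$.

Suppose it goes upwards in the root. On crossing a mark, it either continues upwards in the upper half of the root, or enters a plane all of whose marks lie on the line just crossed. So it can only end at a point of angle $4\pi$. Hence $[p,q]$ and $[p,q']$ are the only saddle connections from $p$ to points of angle $8\pi$ and $10\pi$.

Let $f\in\Aff(S)$. The points of angle $6\pi$ form the $G$-orbit of $p$, so after composing with an element of $G$ we may assume $f(p)=p$. Then $f$ preserves $[p,q]$ and $[p,q']$, so $Df=\Id$. It fixes $[p,q]$ pointwise and is therefore the identity. Thus $\Aff(S)=G$.

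\emph{Completeness.} Suppose $\|\rho(g)\|\geq1$ for all $g$. A path between two different glued ports crosses a buffer, so it has length at least $1$ by Lemma \ref{L:buffer}. A path of finite length therefore has a tail that meets at most one glued port. This tail lies in two pieces, and it converges by Lemma \ref{L:complete}. So $S$ is complete.

\emph{Topological type.} Let $M$ be the surface assembled in the same way, but with $Z(\Sigma,x)$ replaced by its bare root. We regard a root together with its nine decorating planes as one topological plane. We claim that $M$ has one end.

Suppose $\Sigma$ is planar. A plane cut along a locally finite family of disjoint rays is simply connected, and has one boundary line for each ray. The surface $M$ is obtained by gluing such surfaces along boundary lines in the pattern of a tree. So $M$ is simply connected, and $M\cong\R^2$.

Suppose $\Sigma$ has infinite genus. A compact subset of $M$ lies in a union $K$ of closed topological discs, one in each of finitely many planes, whose boundaries avoid the connectors. In every plane, the complement of $K$ and of the connectors is connected. Adjacent planes are glued along infinitely many marks, so they remain joined outside $K$. Hence $M\setminus K$ is connected. This proves the claim.

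By Lemma \ref{L:Z}, $S$ is a locally finite connected sum of $M$ with one copy of each $Z_i$ for each $g\in G$. By Remark \ref{R:sum}, $\Ends(S)$ is the one-point compactification of $G\times(E\setminus\{x\})$. If $\Sigma$ is planar, so is $S$. Otherwise both $x$ and the added end are non-planar. Lemma \ref{L:star} now gives $S\cong\Sigma$. \qed

\subsection{Chains of curves}\label{SS:chains}
In this subsection $S$ has infinite type and countable Veech group, and $\Lambda<\Aff(S)$ is a subgroup fixing two distinct ends $x$ and $y$.

Choose a polygonal simple closed curve $c$ separating $x$ from $y$, and let $A$ be the closed side containing $x$. For $f,h\in\Lambda$ write
\[
f<h\quad\text{if}\quad h(A)\subset\operatorname{int}f(A).
\]
This is a left-invariant strict partial order. Disjoint curves separating $x$ from $y$ are nested, so $f$ and $h$ are comparable exactly when $f(c)\cap h(c)=\emptyset$. We also have:
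\begin{itemize}
\item[(O)] If $f_k>1$ and the curves $f_k(c)$ leave every compact set, then each $h\in\Lambda$ satisfies $f_k>h$ for large $k$. The same holds with the order reversed.
\end{itemize}
Indeed, a compact connected set containing $c\cup h(c)$ eventually misses $f_k(c)$. It then lies outside $f_k(A)$, because $c$ does.

A \emph{chain} is an increasing sequence $(h_n)_{n\in\Z}$ in $\Lambda$, with $h_0=1$, such that the \emph{steps} $h_n^{-1}h_{n+1}$ form a finite set and the curves $c_n=h_n(c)$ form a locally finite family. By local finiteness, $\bigcap h_n(A)$ and $\bigcup h_n(A)$ are open and closed. So the regions $R_n$ between $c_n$ and $c_{n+1}$ cover $S$.

Let $J$ be a compact connected set containing $c$ and its images under all steps. For $h\in\Lambda$, the connected set $\bigcup h_n(J)$ meets both sides of $h(c)$, by (O). Hence
\begin{equation}\label{E:J}
\text{for every $h\in\Lambda$ there is $n$ with }\ h_n^{-1}h(c)\cap J\neq\emptyset .
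\end{equation}

\begin{lemma}\label{L:cyclic}
Let $\Delta<\Lambda$ be infinite and act properly discontinuously. Then $\Delta$ is virtually $\Z$. If moreover $D\Delta$ is relatively compact, then each compact subset of $\GL$ meets $D\Lambda$ in a set covered by finitely many cosets of $D\Delta$.
\end{lemma}

\begin{proof}
Some $f\in\Delta$ moves $c$ off itself, and we may assume $f>1$. Then $(f^n)$ is a chain. By \eqref{E:J}, every coset $\langle f\rangle h$ contains an element $h'$ with $h'(J)\cap J\neq\emptyset$. Only finitely many such $h'$ lie in $\Delta$. If $D\Delta$ is relatively compact and $Dh$ stays in a compact set, then so does $Dh'$, and Lemma \ref{L:proper} leaves finitely many $h'$.
\end{proof}

Call a chain \emph{bounded} if $\{Dh_n\}$ is relatively compact in $\GL$.

\begin{lemma}\label{L:chain}
If $\Delta<\Lambda$ and $D\Delta$ is not discrete, then $\Delta$ contains a bounded chain and $S$ is translatable.
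\end{lemma}

\begin{proof}
Take distinct $f_k\in\Delta$ with $Df_k\to\Id$. By Lemma \ref{L:proper}, the curves $f_k^{\pm1}(c)$ leave every compact set. After inverting some terms we may assume $f_k>1$. For $h\in\Delta$, (O) gives $f_k>h^{-1}$, that is $hf_k>1$, for large $k$. So the derivatives of the elements $f>1$ of $\Delta$ are dense in the closure $Q$ of $D\Delta$.

Let $V$ be a relatively compact open neighbourhood of $\Id$ in $Q$. By compactness there is a finite set $F\subset\Delta$ of elements $f>1$ such that the sets $V(Df)^{-1}$ cover $\overline V$. Inductively choose $s_1,s_2,\ldots\in F$ with $D(s_1\cdots s_n)\in V$ for all $n$. Every block $s_m\cdots s_n$ then has derivative in $V^{-1}V$.

Consider the bi-infinite sequences all of whose finite blocks occur in $(s_n)$. They form a non-empty compact shift-invariant set. Choose a sequence in a minimal subset. Each of its letters occurs infinitely often in both directions. Use it as the sequence of steps of $(h_n)$. The $h_n$ increase and $Dh_n\in V^{-1}V$, so by Lemma \ref{L:proper} they form a bounded chain.

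The regions $R_n$ have finitely many topological types, and each occurs infinitely often in both directions. Let $R$ be a concatenation of one region of each type. The bi-infinite chain of copies of $R$ has the same genus and the same pair of end spaces as $S$. So $S$ is translatable.
\end{proof}

\begin{lemma}\label{L:bounded}
Let $(h_n)$ be a bounded chain.
\begin{enumerate}
\item[(i)] The curves $c_n$ have bounded length, and $d(c_n,c_{n+1})$ is bounded. There is $\varepsilon>0$ with $d(c_m,c_n)\geq\varepsilon|m-n|$ for all $m,n$.
\item[(ii)] For every compact $\Omega\subset\GL$ there is a finite set $\Phi\subset\Lambda$ such that each $f\in\Lambda$ with $Df\in\Omega$ equals $h_n\phi$ for some $n\in\Z$ and $\phi\in\Phi$.
\item[(iii)] No element of $D\Lambda$ has spectral radius less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $h_n$ are uniformly bi-Lipschitz, there are finitely many steps, and a path from $c_m$ to $c_n$ crosses all the curves in between. This gives (i). Part (ii) follows from \eqref{E:J} and Lemma \ref{L:proper}.

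If $(Dh)^k\to0$, then \eqref{E:J} gives curves $h_{n_k}^{-1}h^k(c)$ that meet $J$ and whose lengths tend to $0$. They eventually lie in discs, so they cannot separate $x$ from $y$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{T:obs}}
Suppose that $\Gamma(S)$ is not discrete. By Lemma \ref{L:proper}, $S$ has no non-displaceable compact set. By Lemma \ref{L:tri}, a subgroup $\Lambda<\Aff(S)$ of index at most $2$ fixes two ends. The group $\Gamma=D\Lambda$ is not discrete, so $S$ is translatable by Lemma \ref{L:chain}. This proves (1). We prove in four steps that $\Gamma$ is virtually $\Z$ or $\Z^2$.

\medskip
\textbf{I.} \emph{$\Gamma$ is solvable.} We use three facts about subgroups of $\mathrm{PSL}(2,\R)$:
\begin{itemize}
\item A subgroup is solvable if and only if it is elementary, that is, it preserves a point of the hyperbolic plane or a set of one or two boundary points.
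\item A non-elementary, non-discrete subgroup contains an elliptic element of infinite order (\cite{Jor}; see \cite[\S8.4]{Bea}).
\item The normaliser of a non-elementary discrete subgroup is discrete \cite[\S2.3]{Kat}.
\end{itemize}
Suppose that $\Gamma$ is not solvable. Then $[\Gamma,\Gamma]<\SL(2,\R)$ is non-elementary.

Assume first that $[\Gamma,\Gamma]$ is not discrete. It contains an elliptic element $Df$ of infinite order, and $\langle Df\rangle$ is dense in a circle group. By (C) and Lemma \ref{L:cyclic} applied to $\langle f\rangle$, this circle is the identity component of $\overline\Gamma$. So $\Gamma$ normalises it and fixes a point of the hyperbolic plane. This is a contradiction.

Hence $[\Gamma,\Gamma]$ is discrete, and so is the image of $\Gamma$ in $\mathrm{PSL}(2,\R)$. The positive scalar matrices in $\Gamma$ must then form a non-discrete subgroup of $\R_+$. But this subgroup is virtually cyclic by (C) and Lemma \ref{L:cyclic}, and hence discrete. This is again a contradiction.

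\medskip
\textbf{II.} \emph{Reduction to triangular matrices.} Replace $S$ by an affine image and $\Lambda$ by a subgroup of finite index. By Step I we may assume that $\Gamma$ consists either of similarities or of upper triangular matrices with positive diagonal. In the first case $\Gamma$ is virtually $\Z$, by (C) and Lemma \ref{L:cyclic}.

From now on we assume the second case and show that $\Gamma\cong\Z^2$. The kernel of $D|_\Lambda$ is finite, since otherwise Lemma \ref{L:cyclic} applied to it would make $\Gamma$ discrete.

\medskip
\textbf{III.} \emph{Every non-discrete abelian subgroup $N<\Gamma$ is isomorphic to $\Z^2$.} Let $U$ be the group of unipotent upper triangular matrices. The group $N$ lies in $\R_+U$ or in a conjugate of the positive diagonal group. Each of these is isomorphic to $\R^2$, and in each the matrices of spectral radius less than $1$ form a non-empty open cone. A subgroup that spans $\R^2$ meets every such cone. By Lemmas \ref{L:chain} and \ref{L:bounded}(iii), $N$ is therefore a dense subgroup of a line, which we identify with $\R$.

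Take a bounded chain $(h_n)$ in the preimage of $N$ in $\Lambda$. The set $N_1=N\cap[-1,1]$ generates $N$. By Lemma \ref{L:bounded}(ii), it is covered by finitely many $N$-translates of $\{Dh_n\}$. Since there are finitely many steps, $N$ is finitely generated, say $N\cong\Z^r$. In $\R^r$, both $N_1$ and $\{Dh_n\}$ are at finite Hausdorff distance from a hyperplane, namely the kernel of the linear extension of $\Z^r\cong N\subset\R$.

The map $n\mapsto Dh_n\in\Z^r$ has bounded increments. Conversely, suppose that $Dh_m$ and $Dh_n$ are at bounded distance in $\Z^r$. Then $h_m^{-1}h_n$ lies in a finite set. So $d(c_m,c_n)$ is bounded, and $|m-n|$ is bounded by Lemma \ref{L:bounded}(i). Thus $\Z$ is coarsely equivalent to $\R^{r-1}$, which forces $r=2$.

\medskip
\textbf{IV.} \emph{$\Gamma$ is abelian.} Together with Step III, this will prove (2). Suppose that $\Gamma$ is not abelian. Then $N=\Gamma\cap U$ is non-trivial, and some element of $\Gamma$ has distinct diagonal entries. After a unipotent change of coordinates, there is $h\in\Lambda$ with
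\[
Dh=\operatorname{diag}(\alpha,\beta),\qquad\lambda:=\alpha/\beta>1 .
\]
Lemma \ref{L:bounded}(iii) gives $\alpha\geq1$.

Let $\Delta$ be the preimage of $N$ in $\Lambda$. For $u\in\Delta$ let $t(u)$ be the upper right entry of $Du$. Then $t(h^{-1}uh)=t(u)/\lambda$. So $N$ is not discrete, and $N\cong\Z^2$ by Step III. Replacing $h$ by $h^2$, we may assume that conjugation by $Dh$ has determinant $1$ on $N$. Its eigenvalues are then $\lambda^{\pm1}$. Hence there is a homomorphism $\tau:\Delta\to\R$ such that $\tau(h^{-1}uh)=\lambda\tau(u)$ and $(t,\tau)$ identifies $N$ with a lattice in $\R^2$. Fix a bounded chain $(h_n)$ in $\Delta$.

\emph{An equivariant height function.} By Lemma \ref{L:bounded}(i) there is a Lipschitz function $b_0:S\to\R$ that equals $\tau(h_n)$ on $c_n$ and takes values between $\tau(h_n)$ and $\tau(h_{n+1})$ on $R_n$. We make two observations.

First, let $K\subset S$ be compact and let $u\in\Delta$ vary with $t(u)$ bounded. Then $b_0-\tau(u)$ is uniformly bounded on $u(K)$. Indeed, write $u=h_n\phi$ as in Lemma \ref{L:bounded}(ii). Then $u(K)$ is at bounded distance from $c_n$, and $\tau(u)-\tau(h_n)$ is bounded.

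Second, let $f\in\Lambda$ vary with $Df$ in a compact set. Then $b_0$ has uniformly bounded oscillation on the sets $f(R_n)$. Indeed, $f(c_n\cup c_{n+1})$ has bounded diameter. So it lies between two curves of the chain whose indices differ by a bounded amount, and so does $f(R_n)$.

Apply these observations to $u(c_n)=(uh_n)(c)$ and to $h^{-1}(c_n)=(h^{-1}h_nh)(h^{-1}(c))$. We get a constant $C$ such that, on all of $S$,
\[
|b_0\circ u-b_0-\tau(u)|\leq C\ \text{ if }|t(u)|\leq1,\qquad|b_0\circ h^{-1}-\lambda b_0|\leq C .
\]
Therefore $b_k=\lambda^{-k}b_0\circ h^{-k}$ converges uniformly to a function $b$, and $b-b_0$ is bounded. Using the first inequality for $h^{-k}uh^k$, we obtain
\[
b\circ u=b+\tau(u)\ \text{ for all }u\in\Delta,\qquad b\circ h^{-1}=\lambda b .
\]
In particular $b$ is not constant.

In a chart, $b_k$ has Lipschitz constant $O(\lambda^{-k}\alpha^{-k})$ horizontally and $O(\lambda^{-k}\beta^{-k})=O(\alpha^{-k})$ vertically. It follows that $\alpha=1$ and that $b$ is locally a Lipschitz function of the vertical coordinate. Choose a regular point $z$ where this function has a derivative $a\neq0$. Let $\psi:(-\delta,\delta)^2\to S$ be a flat square centred at $z$.

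\emph{Infinite strips.} An \emph{$s$-strip} is a locally affine map $\sigma$ from $(-\delta,\delta)\times\R$ to the regular part of $S$ such that
\[
D\sigma=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad\sigma(0,0)\in c,\qquad b(\sigma(\xi,\eta))-a\eta\ \text{ is constant}.
\]
We say that it is \emph{based} at $\sigma(0,0)$.

For $w\in S$ let $\ell(w)$ be the distance from $w$ to the union of the cone points and the points added by metric completion. This union is non-empty because $S$ has infinite type. Equivalently, $\ell(w)$ is the largest radius of an immersed flat disc centred at $w$. The function $\ell$ is bounded on $c$, and hence on $\bigcup c_n$.

We shall take limits of locally affine maps into the regular part of $S$. Suppose that their derivatives converge in $\GL$, that their domains exhaust $(-\delta,\delta)\times\R$, and that their values at one point converge in $S$. At the limit value, $\ell$ is at least a fixed multiple of the distance from that point to the boundary of the domain. So the maps converge on a disc of proportional radius, and by continuation they converge everywhere. In particular, the pairs $(s,\sigma(0,0))$ coming from strips form a closed set.

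Strips exist. The maps $\psi_k(\xi,\eta)=h^{-k}\psi(\xi,\lambda^{-k}\eta)$ are local translations, and
\[
b(\psi_k(\xi,\eta))-b(\psi_k(0,0))\longrightarrow a\eta
\]
locally uniformly. Since $b$ has bounded oscillation on the regions $R_n$, there is a bounded sequence $\eta_k$ with $\psi_k(0,\eta_k)\in c_{n_k}$ for some $n_k$. A subsequence of the maps $h_{n_k}^{-1}\psi_k(\xi,\eta+\eta_k)$ converges to an $s_0$-strip, for some $s_0$.

The central line of a strip crosses every $c_n$. Indeed, $|\tau(h_n)|\to\infty$ as $|n|\to\infty$, because $t(h_n)$ is bounded and $(t,\tau)$ has finite kernel and discrete image. The increments of $\tau(h_n)$ are bounded. So on each side of $c_n$ the function $b$ is bounded above or bounded below, whereas on the line it is neither.

Applying $h_n^{-1}$, we get an $(s_0-t(h_n))$-strip for every $n$. By Lemma \ref{L:bounded}(ii), finitely many translates of $\{t(h_n)\}$ cover a dense subset of $[-1,1]$. So the closed set of $s$ for which an $s$-strip exists contains a bounded open interval $I_0$.

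\emph{The contradiction.} Divide $c$ into finitely many closed arcs, so short that an $s$-strip with $s\in I_0$ based in an arc covers that arc. A finite union of closed sets with empty interior has empty interior. Hence there are one arc and an open interval $I\subset I_0$ such that, for every $s\in I$, some $s$-strip is based in that arc.

Let $\sigma$ be one of these strips, based at $z_0$. For every $s\in I$, the ray from $z_0$ in direction $(s,1)$ lies in a strip, so it is infinite and contains no cone point. These rays sweep out an immersed flat sector around the central ray of $\sigma$. Thus $\ell\to\infty$ along that ray. But $b$ is unbounded on the ray, so the ray meets $\bigcup c_n$ at arbitrarily large times, and there $\ell$ is bounded. This contradiction proves (2).

\medskip
\emph{Sharpness.} Let $\Sigma$ be a chain of copies of $R$, and cap off $R$ with two discs. The result is not a sphere. So it has a complete translation structure $W$, given by Lemma \ref{L:Z} if it is not compact. Let $g$ be a rotation of infinite order. In a flat disc of $W$ choose disjoint segments $m$ and $m'$ with vectors $v$ and $gv$. For each $n\in\Z$, glue $m'$ in $g^n\cdot W$ to $m$ in $g^{n+1}\cdot W$.

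The resulting surface is complete and homeomorphic to $\Sigma$. Its Veech group contains $g$, and is countable because $v$ and $gv$ are holonomy vectors. It falls under the first case of Step II, so it is virtually $\Z$.

Now let $g=\left(\begin{smallmatrix}1&\sqrt2\\0&1\end{smallmatrix}\right)$ and $W=\R^2/\Z^2$, with $m=[0,\frac14]\times\{0\}$ and $m'=[\frac12,\frac34]\times\{0\}$. The same gluing gives Jacob's ladder. It is complete, since consecutive seams are $\frac14$ apart. The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts on every torus $g^n\cdot W$ and fixes both segments. So the Veech group contains the shears by $\Z+\sqrt2\,\Z$. It is countable, since there are horizontal and vertical saddle connections. By (2) it is virtually $\Z^2$. \qed

\subsection{Proof of Theorem \ref{T:main}}
Every countable subgroup of $\GL$ is the image of a countable free group. So (a) implies (b) and (c) by Theorems \ref{T:P} and \ref{T:real}; conjugates of $P$ and $P'$ are obtained by passing to $g\cdot S$. Each of (b) and (c) implies (d), because a matrix of determinant $1$ is not contracting. Finally, $\SL(2,\mathbb{Q})$ is neither discrete nor virtually abelian. So (d) implies (a) by Theorem \ref{T:obs}. \qed

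\subsection{Proof of Theorem \ref{T:ladder}}
We take an infinite cyclic cover of the genus $4$ square-tiled surface of Forni and Matheus. The action of its affine group on homology was computed in \cite{MY}, and the lifting of affine maps to $\Z$-covers is studied in \cite{HW}. What we need can be checked directly.

Let $T=\R^2/\Z^2$ and let $O$ be the sphere $T/\{\pm\Id\}$. Let $q_1,q_2,q_3\in O$ be the images of the points of order $2$. Let $T'\to O$ be the cyclic triple cover with monodromy $1\in\Z/3$ around each $q_i$. By the Riemann--Hurwitz formula, $T'$ is a torus. A generator $\theta$ of the deck group acts on $H_1(T';\Z)$ with order $3$, since the quotient is a sphere.

Let $Y=T\times_OT'$. As the degrees $2$ and $3$ are coprime, $Y$ is a connected surface. The map $Y\to T$ is a triple cover, totally branched over the three points of order $2$. So $Y$ is a translation surface of genus $4$. The map $Y\to T'$ has degree $2$, so a non-zero class in $H^1(T';\Z)$ pulls back to a non-zero class $\varphi\in H^1(Y;\Z)$. Let $S\to Y$ be the infinite cyclic cover defined by $\ker\varphi$. It is complete and homeomorphic to Jacob's ladder.

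A matrix $g\in\SL(2,\Z)$ induces an orientation-preserving homeomorphism of $O$ that permutes the $q_i$. It preserves the monodromy, so it lifts to a homeomorphism $g'$ of $T'$ commuting with $\theta$. The centraliser of an element $\theta_*$ of order $3$ in $\SL(2,\Z)$ is $\{\pm\theta_*^k\}$. After composing with a power of $\theta$, we may therefore assume that $g'$ acts on homology by $\pm\Id$.

Then $(g,g')$ is an affine homeomorphism of $Y$ with derivative $g$, and it sends $\varphi$ to $\pm\varphi$. So it lifts to $S$, and $\SL(2,\Z)\subset\Gamma(S)$.

Conversely, the cone points of $S$ are exactly the preimages of the three points of order $2$. Hence the holonomy vectors lie in $\frac12\Z^2$ and include $\frac12e_1$ and $\frac12e_2$. So $\Gamma(S)$ preserves the lattice $\frac12\Z^2$, and $\Gamma(S)=\SL(2,\Z)$. \qed

\end{document}
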